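\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{remark}
\newtheorem{con}[lem]{Construction}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Torus quotients via Hermitian matrices]{Torus quotients of the quaternionic projective plane and quoric surfaces via Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 57S12, 57S25; Secondary 57S15, 15B57, 52A20}

\keywords{torus action, complexity one, orbit space, quoric manifold, Gram matrix}

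\begin{abstract}
Ayzenberg showed that the quotient of $\HP^2$, and more generally of any 8-dimensional quoric manifold $X$, by a 3-torus is homeomorphic to $S^5$. We give a short proof which uses only linear algebra and produces the homeomorphism by a formula. Whatever the number of sides of its orbit polygon, $X$ can be described by a point of the polygon and three homogeneous quaternionic coordinates. The Hermitian Gram matrix of these coordinates identifies the quotient of $X$ by a circle with $S^7$, on which the remaining 2-torus acts linearly. The homeomorphism $S^6/T^2\cong S^4$ is obtained on the way. We also describe $X/T^3$ as the double of a convex body.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

An effective action of a compact torus $T^{n-1}$ on a closed $2n$-manifold is said to have \emph{complexity one}. For many natural actions of this kind the orbit space is a sphere. Buchstaber and Terzi\'c \cite{BT,BT2} discovered this for the Grassmannian of 2-planes in $\C^4$ and for the manifold of complete flags in $\C^3$. Karshon and Tolman \cite{KT} extended their results to Hamiltonian actions with tangent weights in general position.

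In \cite{AyzHP} Ayzenberg treated several manifolds which carry no symplectic structure. The first two are homogeneous spaces.

\begin{thm}[\cite{AyzHP}]\label{thmSphere}
The quotient of $S^6=G_2/\SU(3)$ by a maximal torus of $G_2$ is homeomorphic to $S^4$.
\end{thm}

\begin{thm}[\cite{AyzHP}]\label{thmHP}
The quotient of $\HP^2=\Sp(3)/(\Sp(2)\times\Sp(1))$ by a maximal torus of $\Sp(3)$ is homeomorphic to $S^5$.
\end{thm}

The plane $\HP^2$ belongs to the class of \emph{quoric manifolds}, which Hopkinson \cite{Hopk} introduced as a quaternionic counterpart of quasitoric manifolds. A quoric 8-manifold, or quoric surface, is built from a polygon with coloured sides, and Ayzenberg found an action of $T^3$ on each of them. The definitions are recalled in Section~\ref{secQuoric}. Theorem~\ref{thmHP} is the case of a triangle in the following statement.

\begin{thm}[\cite{AyzHP}]\label{thmQuoric}
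If $X$ is a quoric 8-manifold, then $X/T^3\cong S^5$.
\end{thm}

We know of two earlier approaches to Theorems \ref{thmHP} and \ref{thmQuoric}. In \cite{AyzHP} the space $\HP^2/T^3$ is rewritten, by means of joins and Hopf maps, as $S^8/\SO(3)$. The polar decomposition then cuts this space into two spectrahedra with a common boundary. Theorem~\ref{thmQuoric} is treated there by a different method: the fibres of the projection from $X/T^3$ to the polygon $P$ are computed, and $X/T^3$ is presented as $P\times S^3$ with the boundary fibres collapsed to intervals and points. One still has to recognize the collapsed space as a sphere, and this step is only indicated. The second approach is due to Ayzenberg and Masuda \cite{AM}. They deduce both theorems from a general result on equivariantly formal actions, whose proof uses the Atiyah--Bredon sequence and the generalized Poincar\'e conjecture.

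The purpose of this paper is to give one elementary argument for both theorems. The idea is to divide by the diagonal circle $T^1\subset T^3$ first, because the action which remains is linear. For every quoric surface we construct an equivariant homeomorphism
\begin{equation}\label{eqLinear}
X/T^1\cong S(\R^2\oplus\C^3),
\end{equation}
where $S(\cdot)$ denotes the unit sphere and $T^3/T^1$ acts on $\C^3$ as the diagonal torus of $\SU(3)$. The quotient of this linear action is written down in Section~\ref{secLinear}, and the same computation gives Theorem~\ref{thmSphere}. Section~\ref{secGram} contains the one fact about Gram matrices that we need. Theorems \ref{thmHP} and \ref{thmQuoric} are proved in Sections \ref{secHP} and \ref{secQuoric}. The spheres are never obtained by gluing or collapsing: each homeomorphism is an explicit continuous bijection from a compact space to a Hausdorff space. Section~\ref{secConvex}, on which the proofs do not depend, gives the convex-geometric description of $X/T^3$ whose absence was noted in \cite{AyzHP}.

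Several ingredients are known, although we prove them here. The homeomorphism $\HP^2/T^1\cong S^7$ and the use of Gram matrices in such problems are due to Arnold \cite{Arn}; see also \cite[Sect.~5.5]{AW}. For $X=\HP^2$ our map \eqref{eqLinear} is, up to a choice of coordinates, the equivariant map of Atiyah and Berndt \cite[Thm.~A]{AB}. For general $X$ the homeomorphism $X/T^1\cong S^7$, without equivariance, appears at the end of \cite{AyzHP} as a separate result. Lemma~\ref{lemLinear} is an explicit form of \cite[Lem.~2.11]{AyzCompl}. Normalized tuples of invariants are used as orbit maps for products of spheres in \cite{AG}. What we add is the deduction of the theorems from \eqref{eqLinear}, the three-coordinate model of a quoric surface, and the eigenvalue argument which proves \eqref{eqLinear} for all polygons at once.

\section{A linear torus action}\label{secLinear}

Throughout the paper $T^3=\{(t_1,t_2,t_3)\in\C^3 : |t_c|=1\}$ and
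\[
T^2=\{(\tau_1,\tau_2,\tau_3)\in T^3 : \tau_1\tau_2\tau_3=1\}.
\]
The group $T^2$ acts on $\R^k\oplus\C^3$, trivially on $\R^k$ and coordinatewise on $\C^3$.

\begin{lem}\label{lemLinear}
$S(\R^k\oplus\C^3)/T^2\cong S^{k+3}$.
\end{lem}

\begin{proof}
Write $z_c=r_ce^{i\theta_c}$ with $r_c\geqslant0$, put $m=\min(r_1,r_2,r_3)$, and define
\[
\Psi\colon\R^k\oplus\C^3\to\R^{k+2}\oplus\C,\qquad
\Psi(x,z)=\bigl(x,\ r_1-r_3,\ r_2-r_3,\ m\,e^{i(\theta_1+\theta_2+\theta_3)}\bigr).
\]
This map is well defined and continuous, since $m=0$ wherever one of the angles is undefined. The numbers $r_1-r_3$, $r_2-r_3$ and $m\geqslant0$ can be prescribed arbitrarily, and they determine $r_1,r_2,r_3$. Fix these moduli. If $m>0$, two points $z$ lie in one orbit exactly when their angle sums agree modulo $2\pi$. If $m=0$, all points $z$ lie in one orbit, because any two coordinates of $\tau\in T^2$ can be chosen freely. Hence $\Psi$ is onto and its fibres are the orbits.

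Moreover, $\Psi$ vanishes only at the origin, and $\Psi(\kappa y)=\kappa\Psi(y)$ for $\kappa>0$. So $\Psi/|\Psi|$ maps $S(\R^k\oplus\C^3)$ onto $S^{k+3}$. If unit vectors $y,y'$ have the same image, then $y'$ lies in the orbit of some $\kappa y$, and comparison of lengths gives $\kappa=1$. The induced map on the compact orbit space is therefore a continuous bijection, hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSphere}]
We use the standard description of $G_2/\SU(3)$, see \cite[Sect.~4.1]{Baez}: it is the sphere of unit imaginary octonions, and the stabilizer $\SU(3)$ of a point acts on the imaginary octonions as on $\R\oplus\C^3$. As $G_2$ has rank two, the diagonal subgroup $T^2\subset\SU(3)$ is a maximal torus of $G_2$, and any other maximal torus is conjugate to it. Apply Lemma~\ref{lemLinear} with $k=1$.
\end{proof}

\section{Triples of quaternions up to unitary transformations}\label{secGram}

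Let $S^3$ be the group of unit quaternions and $T^1\subset S^3$ the group of unit complex numbers. We regard $\Hq$ as a left complex vector space with orthonormal basis $1,j$, so that
\[
\langle u+wj,\,u'+w'j\rangle=u\overline{u'}+w\overline{w'}.
\]
For $h=(h_1,h_2,h_3)\in\Hq^3$ let $G(h)=(\langle h_a,h_b\rangle)_{a,b}$ be the Gram matrix.

\begin{lem}\label{lemGram}
The matrices $G(h)$ are precisely the complex Hermitian $3\times3$ matrices with least eigenvalue $0$. We have $G(h')=G(h)$ if and only if $h'=thq$ for some $t\in T^1$ and $q\in S^3$.
\end{lem}

\begin{proof}
By the spectral theorem, the Gram matrices of three vectors in $\C^2$ are the positive semidefinite matrices of rank at most two. This is the first claim.

Two triples have equal Gram matrices exactly when they differ by an element of $U(2)$. Indeed, if $G(h)=G(h')$, then $h_c\mapsto h'_c$ defines a linear isometry between the spans, which extends to $\C^2$. Finally, right multiplication by $q=\alpha+\beta j\in S^3$ sends $1$ to $\alpha+\beta j$ and $j$ to $-\bar\beta+\bar\alpha j$, so it is a general element of $\SU(2)$. Together with the scalars $t\in T^1$ these maps give all of $U(2)$.
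\end{proof}

We collect the off-diagonal entries of $G(h)$ in the vector
\[
z(h)=\bigl(\langle h_1,h_2\rangle,\ \langle h_2,h_3\rangle,\ \langle h_3,h_1\rangle\bigr)\in\C^3.
\]
It transforms under $T^3$ by the rule
\begin{equation}\label{eqEquiv}
z(t_1h_1,t_2h_2,t_3h_3)=(t_1t_2^{-1},\,t_2t_3^{-1},\,t_3t_1^{-1})\cdot z(h).
\end{equation}
The homomorphism $T^3\to T^2$ appearing here is onto, and its kernel is the diagonal circle $T^1$. We use it to identify $T^3/T^1$ with $T^2$.

\section{Quaternionic projective plane}\label{secHP}

The points of $\HP^2$ are the nonzero triples $h\in\Hq^3$ up to a common nonzero right factor. Since maximal tori of $\Sp(3)$ are conjugate, we may take the one which acts by $[h_1:h_2:h_3]\mapsto[t_1h_1:t_2h_2:t_3h_3]$.

\begin{proof}[Proof of Theorem \ref{thmHP}]
The vector
\[
\Gamma(h)=\bigl(|h_1|^2-|h_3|^2,\ |h_2|^2-|h_3|^2,\ z(h)\bigr)\in\R^2\oplus\C^3
\]
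records the matrix $G(h)$ modulo real multiples of the identity $I$. Each class $B+\R I$ of Hermitian matrices contains exactly one matrix with least eigenvalue $0$, namely $B-\lambda_{\min}(B)I$. By Lemma~\ref{lemGram}, the map $\Gamma$ is onto, and $\Gamma(h')=\Gamma(h)$ if and only if $h'\in T^1hS^3$. In particular, $\Gamma$ vanishes only at $h=0$.

Since $\Gamma(\kappa h)=\kappa^2\Gamma(h)$ for $\kappa>0$, the formula $\Gamma/|\Gamma|$ defines a continuous map of $\HP^2$ onto $S(\R^2\oplus\C^3)$ whose fibres are the $T^1$-orbits. It is equivariant by \eqref{eqEquiv}. Thus Lemma~\ref{lemLinear} gives
\[
\HP^2/T^3\cong S(\R^2\oplus\C^3)/T^2\cong S^5.\qedhere
\]
\end{proof}

\begin{rem}
The orbit map $\HP^2\to S^5$ is $[h]\mapsto\Psi(\Gamma(h))/|\Psi(\Gamma(h))|$. The proof also relates the first two theorems: the sphere $S(\R^2\oplus\C^3)$ is the equivariant suspension of $S(\R\oplus\C^3)$, so $\HP^2/T^3$ is the suspension of $S^6/T^2$.
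\end{rem}

\section{Quoric surfaces}\label{secQuoric}

We first recall the objects in the statement of Theorem~\ref{thmQuoric}.

\begin{con}\label{conQuoric}
Let $P\subset\R^2$ be a convex polygon whose sides are coloured by $1,2,3$, with adjacent sides coloured differently. Attach to the three colours the subgroups
\[
\Lambda_1=S^3\times\{1\},\qquad \Lambda_2=\{1\}\times S^3,\qquad \Lambda_3=\{(q,q) : q\in S^3\}
\]
of $(S^3)^2$. For $x\in P$, let $\Lambda(x)$ be the trivial group if $x$ is an interior point, the group $\Lambda_c$ if $x$ lies inside a side of colour $c$, and $(S^3)^2$ if $x$ is a vertex. Put
\[
X=\bigl(P\times(S^3)^2\bigr)/\!\sim,\qquad (x,s)\sim(x,s')\iff s^{-1}s'\in\Lambda(x).
\]
Up to equivariant homeomorphism, these spaces are the quoric 8-manifolds, see \cite{Hopk} and \cite[Sect.~6]{AyzHP}. The torus action of Theorem~\ref{thmQuoric} is defined on this model by
\begin{equation}\label{eqAction}
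(t_1,t_2,t_3)\,[x,s_1,s_2]=[x,\ t_1s_1t_3^{-1},\ t_2s_2t_3^{-1}].
\end{equation}
In \cite{AyzHP} the formula has $t_3$ in place of $t_3^{-1}$, which does not change the orbits.
\end{con}

Next we give $X$ three homogeneous coordinates. The construction imitates that of a moment-angle manifold, but it uses one coordinate for each colour instead of one for each side. It is also akin to the pullbacks along colourings in \cite{DJ}.

\begin{con}\label{conModel}
Place the origin in the interior of $P$. Then $P$ is given by inequalities $\ell_F(x)\leqslant1$, with one linear function $\ell_F$ for each side $F$. For $x\in\R^2$ set
\[
\mu_c(x)=\max\{\ell_F(x) : F\text{ has colour }c\},
\]
and set $\mu_c=0$ if the colour $c$ is not used. The functions $\mu_c$ are continuous, and $\mu_c(\kappa x)=\kappa\mu_c(x)$ for $\kappa\geqslant0$. The polygon is the set where all three are at most $1$, and a point $x\in P$ lies on a side of colour $c$ exactly when $\mu_c(x)=1$. Since $P$ contains no ray,
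\begin{equation}\label{eqBounded}
\max\nolimits_c\mu_c(x)>0\quad\text{for }x\neq0.
\end{equation}
Consider the compact space
\[
Z=\{(x,h)\in\R^2\times\Hq^3 : |h_c|^2=1-\mu_c(x)\text{ for }c=1,2,3\}.
\]
Its equations force $x\in P$. The group $S^3$ acts on $Z$ by $h\mapsto hq$, and $T^3$ acts by $h_c\mapsto t_ch_c$. These two actions commute.
\end{con}

\begin{lem}\label{lemModel}
There is a $T^3$-equivariant homeomorphism $X\cong Z/S^3$.
\end{lem}

\begin{proof}
Put $\rho_c=\sqrt{1-\mu_c(x)}$ and consider the continuous map
\[
P\times(S^3)^2\to Z/S^3,\qquad (x,s_1,s_2)\mapsto[x,\ \rho_1s_1,\ \rho_2s_2,\ \rho_3].
\]
It is onto, because a right multiplication makes $h_3$ real and nonnegative. Set $s_3=s_3'=1$. Then $(x,s)$ and $(x,s')$ have the same image if and only if there is $q\in S^3$ such that $s'_c=s_cq$ for all $c$ with $\rho_c\neq0$. This condition reads as follows.
\begin{itemize}
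\item In the interior of $P$: $q=1$ and $s'=s$.
\item Inside a side of colour $1$ (resp.\ $2$): $q=1$ and $s_2'=s_2$ (resp.\ $s_1'=s_1$).
\item Inside a side of colour $3$: $s'=s\cdot(q,q)$.
\item At a vertex: a single equation for $q$, which always has a solution.
\end{itemize}
In every case the condition is $s^{-1}s'\in\Lambda(x)$. We obtain a continuous bijection from the compact space $X$ to the Hausdorff space $Z/S^3$. It sends the point \eqref{eqAction} to
\[
[x,\ t_1\rho_1s_1t_3^{-1},\ t_2\rho_2s_2t_3^{-1},\ \rho_3]=[x,\ t_1\rho_1s_1,\ t_2\rho_2s_2,\ t_3\rho_3],
\]
so it is equivariant.
\end{proof}

\begin{ex}\label{exTriangle}
If $P$ is a triangle with centroid at the origin, then $\mu_1,\mu_2,\mu_3$ are linear and their sum is zero. Hence $Z$ is the sphere $|h_1|^2+|h_2|^2+|h_3|^2=3$, and $X$ is $\HP^2$ with the action of Section~\ref{secHP}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmQuoric}]
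For $(x,z)\in\R^2\oplus\C^3$ let $N(x,z)$ be the largest eigenvalue of the Hermitian matrix
\[
M(x,z)=\begin{pmatrix}
\mu_1(x)&-z_1&-\bar z_3\\
-\bar z_1&\mu_2(x)&-z_2\\
-z_3&-\bar z_2&\mu_3(x)
\end{pmatrix}.
\]
Consider the map
\[
\Phi\colon Z\to\R^2\oplus\C^3,\qquad \Phi(x,h)=(x,z(h)).
\]
By the definition of $Z$, the fibre of $\Phi$ over $(x,z)$ consists of all pairs $(x,h)$ such that
\[
G(h)=I-M(x,z).
\]
The least eigenvalue of the right-hand side is $1-N(x,z)$. By Lemma~\ref{lemGram}, the image of $\Phi$ is the level set $\{N=1\}$, and the nonempty fibres are the orbits of $T^1\times S^3$.

This level set misses the origin and meets each ray from the origin exactly once. Indeed, $N(\kappa x,\kappa z)=\kappa N(x,z)$ for $\kappa\geqslant0$, so we only need to see that $N>0$ away from the origin. If $x\neq0$, then $M(x,z)$ has a positive diagonal entry by \eqref{eqBounded}. If $x=0$ and $z\neq0$, then $M(x,z)$ is nonzero and has trace zero. In both cases it has a positive eigenvalue.

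It follows from Lemma~\ref{lemModel} that $\Phi/|\Phi|$ induces a continuous bijection $X/T^1\to S(\R^2\oplus\C^3)$. This is a homeomorphism by compactness, and it is equivariant by \eqref{eqEquiv}. We have proved \eqref{eqLinear}, and Lemma~\ref{lemLinear} gives
\[
X/T^3\cong S(\R^2\oplus\C^3)/T^2\cong S^5.\qedhere
\]
\end{proof}

\section{A convex model}\label{secConvex}

The function $N$ is convex. Indeed, it is the maximum of $\xi^*M(x,z)\xi$ over unit vectors $\xi\in\C^3$, and each such expression is the convex function $\sum_c|\xi_c|^2\mu_c(x)$ plus a real linear function of $z$. Hence $\Phi$ identifies $X/T^1$ with the boundary of the 8-dimensional convex body $\{N\leqslant1\}$. Its real points form a 5-dimensional convex body
\[
K=\{(x,g)\in\R^2\oplus\R^3 : I-M(x,g)\text{ is positive semidefinite}\},
\]
and $\partial K$ consists of the points of $K$ where $\det(I-M(x,g))=0$. For the triangle of Example~\ref{exTriangle}, $K$ is the spectrahedron used in \cite{AyzHP}. With Lemma~\ref{lemModel} at hand, the description of $\HP^2/T^3$ given there carries over to any polygon.

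\begin{prop}
The space $X/T^3$ is homeomorphic to
\[
\{(x,g,d)\in K\times\R : d^2=\det(I-M(x,g))\},
\]
that is, to two copies of $K$ glued along $\partial K$. The homeomorphism commutes with the projections to $P$.
\end{prop}

\begin{proof}
The Hopf map $h\mapsto\bar hih/|h|$, extended by $0\mapsto0$, identifies $T^1\backslash\Hq$ with the space $\R^3$ of imaginary quaternions. It preserves lengths and turns the right action of $S^3$ into the action of $\SO(3)$. By Lemma~\ref{lemModel}, $X/T^3$ is the space of tuples $(x,v_1,v_2,v_3)$, where $v_c\in\R^3$ and $|v_c|^2=1-\mu_c(x)$, modulo simultaneous rotations. Triples of vectors in $\R^3$ are classified up to rotation by their Gram matrix and their determinant $d$. The Gram matrix can be any real positive semidefinite matrix, and $d$ can be either square root of its determinant. The length conditions say exactly that the Gram matrix equals $I-M(x,g)$ for some $g\in\R^3$. This gives a continuous bijection from the compact space $X/T^3$ onto the stated set.
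\end{proof}

\end{document}
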